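\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Continuous state branching processes in random environment: classification and scaling limits.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the scaling limits of Galton-Watson processes in i.i.d.\ random environment, without moment assumptions. If the rescaled population has a finite and non-trivial limit at one single time, then the processes are relatively compact in the Skorokhod space. Up to a total catastrophe at an exponential time, every limit point is described by a branching mechanism, a Brownian coefficient and a L\'evy measure on the set of Bernstein functions. All conservative processes of this form occur, and we give a necessary and sufficient condition for convergence. The description comes from a L\'evy-Khintchine formula for random flows of Bernstein functions, which also shows that the Brownian model of Palau and Pardo is the only one with a continuous environment. For the whole class, we obtain necessary and sufficient conditions for explosion and for extinction in finite time.

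\bigskip

\noindent {\sc Key words and phrases}: Branching processes in random environment, scaling limits, Bernstein functions, L\'evy-Khintchine formula, explosion, extinction, capacity.

\bigskip

\noindent MSC 2020 subject classifications: 60J80, 60K37, 60F17, 60G51.
\end{abstract}

\section{Introduction}

Continuous state branching processes (CB-processes) describe large populations whose individuals reproduce independently. The transition laws of such a process $Y$ have the form $\e_z[e^{-\lambda Y_t}]=e^{-zu_t(\lambda)}$, and their theory rests on three classical results. First, by Silverstein \cite{Si}, $\partial_tu_t=-\psi(u_t)$, where $\psi$ is a {\it branching mechanism}, that is
\[
\psi(\lambda)=-q+b\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda y}-1+\lambda y\Ind{y<1}\big)\mu(\ud y),
\]
with $q,\beta\ge0$, $b\in\R$ and $\int(1\wedge y^2)\mu(\ud y)<\infty$. Second, by Lamperti \cite{La} and Grimvall \cite{Gri}, the scaling limits of Galton-Watson processes are CB-processes, and the conditions for convergence are known exactly. Third, extinction in finite time and explosion are possible if and only if, respectively,
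\begin{equation}\label{grey}
\int^\infty\frac{\ud\lambda}{|\psi(\lambda)|}<\infty\qquad\textrm{and}\qquad\int_{0+}\frac{\ud\lambda}{|\psi(\lambda)|}<\infty,
\end{equation}
see Grey \cite{Gre}. The purpose of this paper is to establish the counterparts of these three results when the offspring law is drawn at random, independently in each generation.

In the continuous setting, random environments have mostly been introduced by prescribing a model. Bansaye et al.\ \cite{BPS} multiply the population by random factors at the jump times of a L\'evy process with bounded variation. Palau and Pardo \cite{PP1}, whose work is our starting point, perturb the growth rate by a Brownian motion. He et al.\ \cite{HLX} and Palau and Pardo \cite{PP2} allow a general L\'evy process. The difficulty of finding exact conditions for explosion and extinction is pointed out in \cite{PP1}. In L\'evy environments such conditions were later found in \cite{HLX} for extinction, and by Cardona-Tob\'on and Pardo \cite{CP} for explosion when $-\psi$ is the Laplace exponent of a subordinator.

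The study of scaling limits goes back to a diffusion approximation conjectured by Keiding \cite{Ke}, proved by Kurtz \cite{Ku} and Helland \cite{He}, and extended by Borovkov \cite{Bo}. Bansaye and Simatos \cite{BS} gave sufficient conditions in varying environments which allow infinite variance, see also Fang et al.\ \cite{FLL}. For i.i.d.\ environments, \cite{BS} sketches limits whose environment may jump by more than a multiplicative factor, under a finite variation assumption which excludes the Brownian case. Bansaye et al.\ \cite{BCM} gave sufficient conditions for convergence to CB-processes with interaction in a L\'evy environment. To our knowledge, neither the set of all possible limits nor a general necessary and sufficient condition for convergence was known.

We start from axioms. Given the environment, the Laplace exponents $V_{s,t}$ of a branching process are Bernstein functions which satisfy $V_{r,t}=V_{r,s}\circ V_{s,t}$ (see Gumenyuk et al.\ \cite{GHP} for the deterministic theory). We ask that this flow have stationary and independent increments. Theorem \ref{class} shows that the non-degenerate flows are in bijection with triplets $(\psi,\sigma,\Pi)$. Here $\sigma$ is the strength of a Brownian perturbation of the growth rate. At rate $\Pi(\ud f)$, the population size $z$ is replaced by the value at time $z$ of a subordinator with Laplace exponent $f$. The model of \cite{PP1} is the case $\Pi=0$, and L\'evy environments are the case where $\Pi$ is carried by linear functions. This is an analogue of Hunt's formula for Lie groups \cite{Hu}, on an infinite dimensional semigroup. Theorem \ref{boundary} then gives exact criteria for explosion and extinction. In this generality, the tests (\ref{grey}) are replaced by the positivity of an explicit minimal energy.

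Our main result is Theorem \ref{lamperti}. Start a Galton-Watson process in i.i.d.\ environment from $N_n$ individuals, and suppose only that its size in generation $\gamma_n$, divided by $N_n$, converges in law to a finite random variable which is not a.s.\ zero. Then the whole rescaled process is relatively compact, and each limit point is a conservative process of the above class, possibly sent to $0$ at an independent exponential time. If no single generation has a macroscopic effect, the limit is a process of \cite{PP1}. Moreover, if $h_{n,1},h_{n,2},\dots$ are the random offspring generating functions, convergence from all initial states holds if and only if the product of i.i.d.\ real random variables
\begin{equation}\label{product}
\Xi_n(\lambda)=\prod_{k=1}^{\gamma_n}\frac{1-h_{n,k}(1-\lambda/N_n)}{\lambda/N_n}
\end{equation}
converges in law for each $\lambda>0$. Theorem \ref{criterion} gives the corresponding criterion for limits which may explode.

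The hypothesis of Theorem \ref{lamperti} concerns one marginal of the averaged law, so all the information on the environment has to be recovered from it. Our main tool is that, in logarithmic coordinates, Laplace exponents are monotone and do not expand distances. We work throughout with these exponents, that is, on the dual side of the Laplace duality studied in general by Foucart and Vidmar \cite{FV}.

Section 2 contains the definition of the class, the estimates on compositions of random functions and the classification. Section 3 deals with explosion and extinction, and Section 4 with scaling limits.

\section{CB-processes in a general random environment}

\subsection{Bernstein functions and their discrete analogues}

Let $\C$ be the set of concave non-decreasing functions $f:(0,\infty)\to(0,\infty)$, with the topology of pointwise (equivalently, locally uniform) convergence. For $f\in\C$ we set
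\[
\hat f(x)=\log f(e^x),\qquad a(f)=\log f(1),\qquad D_f(x)=x+a(f)-\hat f(x).
\]
Since $f(\lambda)/\lambda$ is non-increasing, {\it both $\hat f$ and $D_f$ are non-decreasing and $1$-Lipschitz}. In particular the sets $\{|a|\le M\}$ are compact and composition is continuous. For $x\in\R^m$, $\hat f(x)$ is defined coordinatewise. With $\chi(u)=(-1)\vee(u\wedge1)$, we also set
\[
\psi_f(\lambda)=\lambda-\frac{f(\lambda)}{f(1)}=\lambda\big(1-e^{-D_f(\log\lambda)}\big),\qquad r(f)=\psi_f(2)\in[0,1],\qquad \rho=\chi(a)^2+r.
\]

Let $\B=\B_\infty$ be the set of non-zero Bernstein functions, i.e.\ of Laplace exponents $f(\lambda)=q+d\lambda+\int(1-e^{-\lambda y})\nu(\ud y)$ of possibly killed subordinators. It is closed in $\C$ and stable under composition, and its elements are analytic and either constant or strictly increasing (see \cite{SSV}). Thus $f\in\B$ is linear as soon as $f(\lambda)/\lambda$ is constant on an interval, and the identity $\id$ is the only zero of $\rho$ in $\B$. For an integer $N\ge3$, let $\B_N\subset\C$ be the set of functions
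\begin{equation}\label{BN}
f(\lambda)=N\big(1-h((1-\lambda/N)^+)\big),
\end{equation}
where $h$ is the generating function of a law on $\{0,1,\dots\}$ with $h(0)<1$. Composition in $\B_N$ corresponds to composition of generating functions.

\begin{lemma}\label{harnack} Let $N_n\to\infty$, the value $N_n=\infty$ being allowed.
\begin{itemize}
\item[i)] For each $M$ there is $C_M$ such that $|D_f(x)-D_f(y)|\le C_Mr(f)|x-y|$ for all large $n$, all $f\in\B_{N_n}$ and all $x,y\in[-M,M]$.
\item[ii)] If $\nu_n$ is a finite measure on $\B_{N_n}$ and $\sup_n\int r\,\ud\nu_n<\infty$, then a subsequence of $\int\psi_f\,\nu_n(\ud f)$ converges pointwise to a branching mechanism.
\item[iii)] If $f_n\in\B_{N_n}$ and $f_n\to f$ in $\C$, then $f\in\B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e_N(\lambda,y)=(1-\lambda/N)^{Ny}$ for $\lambda<N<\infty$ and $y\in\{2/N,3/N,\dots\}$, and $e_\infty(\lambda,y)=e^{-\lambda y}$. Define
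\[
J_N(\lambda,y)=\frac{e_N(\lambda,y)-1+\lambda(1-e_N(1,y))}{e_N(2,y)-1+2(1-e_N(1,y))},
\]
with $J_\infty(\lambda,0)=(\lambda^2-\lambda)/2$ and $J_\infty(\lambda,\infty)=\lambda-1$. Expanding $f\in\B_N$, we get $\psi_f(\lambda)=\int J_N(\lambda,y)G_f(\ud y)$ for $\lambda<N$, where $G_f$ is a measure of mass $r(f)$. The branching mechanisms are exactly the functions $b\lambda+\int J_\infty(\lambda,y)G(\ud y)$, with $b\in\R$ and $G$ a finite measure on $[0,\infty]$.

We claim that $J_{N_n}(\lambda,y_n)\to J_\infty(\lambda,y)$ whenever $y_n\to y\in[0,\infty]$. If $y=\infty$, this holds because $e_{N_n}(\cdot,y_n)\to0$. If $y<\infty$, note that $J_{N_n}(\cdot,y_n)$ takes the values $0,0,1$ at $0,1,2$. Its second derivative is proportional to $(1-\lambda/N_n)^{N_ny_n-2}$, or to $e^{-\lambda y_n}$, and these converge to $e^{-\lambda y}$ locally uniformly on $[0,\infty)$. The claim follows.

Hence $J_\infty(\lambda,\cdot)$ is continuous on $[0,\infty]$ and $\sup_y|J_{N_n}(\lambda,y)-J_\infty(\lambda,y)|\to0$. Part (ii) now follows from weak compactness of bounded sets of measures on $[0,\infty]$. Moreover $|\psi_f(\lambda)|\le C(\lambda)r(f)$ for large $n$. Being convex, $\psi_f$ is then Lipschitz on each compact interval with constant $O(r(f))$. This gives (i), because $|D_f|\le M$ on $[-M,M]$. In (iii), $\psi_f$ is a branching mechanism by (ii), so $-f''$ is completely monotone and $f\in\B$.
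\end{proof}

\subsection{Environments and triplets}

An {\it environment} is a family $V=(V_{s,t},0\le s\le t)$ of $\B$-valued random variables such that
\begin{itemize}
\item[a)] $V_{s,s}=\id$ and $V_{r,t}=V_{r,s}\circ V_{s,t}$ a.s., for $r\le s\le t$;
\item[b)] the variables attached to non-overlapping intervals are independent, and $V_{s,s+t}$ has the law of $V_t:=V_{0,t}$;
\item[c)] $V_t\to\id$ in probability as $t\downarrow0$.
\end{itemize}
By Kolmogorov's theorem, laws of environments correspond to convolution semigroups on $(\B,\circ)$ which tend to $\delta_{\id}$ at $0$. Since $|\hat V_{t+s}(x)-\hat V_t(x)|\le|\hat V_{t,t+s}(x)-x|$, the law of $V_t$ is continuous in $t$. We say that $V$ is {\it proper} if each $V_t$ is a.s.\ non-constant. This only excludes environments which send every population to $0$ or $\infty$ with certainty.

The {\it CB-process in the random environment} $V$ (CBRE for short) is the Markov process $Z$ on $[0,\infty]$ with transition laws
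\begin{equation}\label{annealed}
\e_z\big[e^{-\lambda Z_t}\big]=\e\big[e^{-zV_t(\lambda)}\big],\qquad\lambda>0 .
\end{equation}
These laws are mixtures of laws of subordinators, and they form a semigroup by (a) and (b). The semigroup is Feller by (c), the Stone-Weierstrass theorem and the inequality
\begin{equation}\label{explip}
\sup_{z\ge0}|e^{-zu}-e^{-zv}|\le|\log u-\log v|\wedge1 .
\end{equation}
The states $0$ and $\infty$ are absorbing, and $Z$ is {\it conservative} if $\p_z(Z_t<\infty)=1$ for all finite $z$ and $t$.

A {\it triplet} $(\psi,\sigma,\Pi)$ consists of a branching mechanism $\psi$, a number $\sigma\ge0$ and a measure $\Pi$ on $\B\setminus\{\id\}$ with $\int\rho\,\ud\Pi<\infty$. The function $\varphi(x)=e^{-x}\psi(e^x)$ is non-decreasing. For $x,\theta\in\R^m$ and $\bar\theta=\sum_j\theta_j$, the {\it symbol} of the triplet is
\begin{equation}\label{symbol}
\Theta_x(\theta)=-i\sum_{j=1}^m\theta_j\varphi(x_j)-\frac{\sigma^2}{2}\bar\theta^2+\int\Big(e^{i\theta\cdot(\hat f(x)-x)}-1-i\bar\theta\chi(a(f))\Big)\Pi(\ud f).
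\end{equation}
The integral converges by Lemma \ref{harnack}(i). The function $\Theta_x$ is a L\'evy-Khintchine exponent on $\R^m$, whose L\'evy measure is the image of $\Pi$ under $f\mapsto\hat f(x)-x$, with the origin removed. When $0$ and $\log2$ are among the $x_j$, the vector $\hat f(x)-x$ determines $\rho(f)$. So the symbol determines the finite dimensional marginals of the finite measure $\rho\Pi$, and therefore {\it the symbol determines the triplet}. We say that an environment $V$, or its CBRE, {\it has triplet} $(\psi,\sigma,\Pi)$ if for all $m$, $x$ and $\theta$,
\begin{equation}\label{LK}
\lim_{t\downarrow0}\frac1t\Big(\e\big[e^{i\theta\cdot(\hat V_t(x)-x)}\big]-1\Big)=\Theta_x(\theta).
\end{equation}

\subsection{Triangular arrays}

An {\it array} is a sequence $(P_n,\gamma_n)$, where $\gamma_n\to\infty$ are integers and $P_n$ is a law on $\B_{N_n}$, with $N_n\to\infty$ as in Lemma \ref{harnack}. Omitting the index $n$, we let $f,f_1,f_2,\dots$ be i.i.d.\ with law $P_n$, write $a,r$ for $a(f),r(f)$, and put
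\[
W_k=f_1\circ\dots\circ f_k,\qquad V^n_t=W_{\fl{\gamma_nt}},\qquad\Theta^n_x(\theta)=\gamma_n\e\big[e^{i\theta\cdot(\hat f(x)-x)}-1\big],
\]
with $W_0=\id$. Let $c_n=\e[\rho(f)]+|\e[\chi(a)]|$. The array is called
\begin{itemize}
\item {\it bounded} if $\sup_n\gamma_nc_n<\infty$;
\item {\it tight} if it is bounded and $\lim_{M\to\infty}\limsup_n\gamma_n\p(|a|>M)=0$;
\item {\it equicontinuous} if $\lim_{t\downarrow0}\limsup_n\max_{k\le\gamma_nt}\e[|\hat W_k(x)-x|\wedge1]=0$ for all $x\in\R$. Equivalently, $W_{j_n}\to\id$ in probability whenever $j_n=o(\gamma_n)$.
\end{itemize}
It satisfies {\it condition} (C) for the triplet $(\psi,\sigma,\Pi)$ if
\begin{align}
\gamma_n\e[F(f)]&\to\int F\,\ud\Pi,\tag{C1}\\
\gamma_n\e[\chi(a)^2]&\to\sigma^2+\int\chi(a)^2\,\ud\Pi,\tag{C2}\\
\gamma_n\e[\psi_f(\lambda)-\lambda\chi(a)]&\to\psi(\lambda)+\int\psi_f(\lambda)\Pi(\ud f),\tag{C3}
\end{align}
for all $\lambda>0$ and all bounded continuous $F$ on $\C$ vanishing on some set $\{\rho<\epsilon\}$. Taking $\lambda=1,2$, we see that such an array is tight.

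We shall use the following classical fact (\cite[Chapter XVII]{Fe}, \cite[Section VII.2]{JS}). The sum of $\gamma_n$ independent copies of a random vector $\xi_n$ converges in law if and only if $\gamma_n\e[e^{i\theta\cdot\xi_n}-1]$ converges to a continuous function, which is then the exponent of the limit. In dimension one, this implies that $\gamma_n\e[\chi(\xi_n)]$ and $\gamma_n\e[\chi(\xi_n)^2]$ converge and that $\lim_M\limsup_n\gamma_n\p(|\xi_n|>M)=0$.

\begin{lemma}\label{chars}
\begin{itemize}
\item[i)] A tight array has a subsequence which satisfies {\rm(C)} for some triplet.
\item[ii)] If $\Theta^n_0$ and $\Theta^n_{\log2}$ converge to continuous functions, then the array is tight.
\item[iii)] Condition {\rm(C)} holds if and only if $\Theta^n_x\to\Theta_x$ pointwise, for all $m$ and $x\in\R^m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a subsequence, the finite measures $\gamma_n\rho P_n$ converge weakly on $\C$. The limit is carried by $\B$, by Lemma \ref{harnack}(iii), and we write its restriction to $\{\rho>0\}$ as $\rho\Pi$. This gives (C1). If $\epsilon_n\downarrow0$ slowly enough, then $\gamma_n\rho\Ind{\rho>\epsilon_n}P_n\to\rho\Pi$ weakly. The functions $\chi(a)^2/\rho$ and $\psi_f(\lambda)/\rho$ are continuous on $\{\rho>0\}$, and uniformly bounded on $\B_{N_n}$ for large $n$. So the event $\{\rho>\epsilon_n\}$ contributes the integrals against $\Pi$ in (C2) and (C3). Along a further subsequence, $\gamma_n\e[\chi(a)^2;\rho\le\epsilon_n]$ and $\gamma_n\e[\chi(a)]$ converge, and $\gamma_n\e[\psi_f;\rho\le\epsilon_n]$ converges to a branching mechanism by Lemma \ref{harnack}(ii). These limits define $\sigma$ and $\psi$.

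(ii) The classical fact, applied to $\xi_n=a$, gives all the required bounds on $a$. We apply it also to $a-d$, where $d=D_f(\log2)\in[r/2,\log2]$. The variable $\chi(a)-\chi(a-d)$ is non-negative and equals $d$ when $|a|\le1/4$. Hence $\gamma_n\e[r]\le2\gamma_n\e[\chi(a)-\chi(a-d)]+\gamma_n\p(|a|>1/4)$, which is bounded.

(iii) Assume (C), put $\lambda_j=e^{x_j}$ and define $F$ by
\[
e^{i\theta\cdot(\hat f(x)-x)}-1=F(f)-i\sum_j\frac{\theta_j}{\lambda_j}\big(\psi_f(\lambda_j)-\lambda_j\chi(a)\big)-\frac{\bar\theta^2}{2}\chi(a)^2 .
\]
The function $F$ is bounded and continuous on $\C$. We have $\hat f(x_j)-x_j=a-D_f(x_j)$, with $D_f(x_j)=O(r)$ and $D_f(x_j)=\psi_f(\lambda_j)/\lambda_j+O(r^2)$. So Taylor's formula gives $|F|\le C\rho^{3/2}$ on $\B_{N_n}$ for large $n$, and (C1) extends to $F$. Together with (C2) and (C3), this yields $\Theta^n_x\to\Theta_x$. The converse follows from (ii), (i) and the fact that the symbol determines the triplet.
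\end{proof}

Next we compare compositions with sums. Let $f^\circ=f/f(1)$, so that $\hat f^\circ(x)=x-D_f(x)$ lies between $0$ and $x$, and let
\[
X_k=\hat f_k\circ\dots\circ\hat f_1,\qquad X_k^\circ=\hat f_k^\circ\circ\dots\circ\hat f_1^\circ,\qquad S_k=\sum_{j\le k}a(f_j),\qquad S_k^*=\max_{j\le k}|S_j|.
\]
For each $k$, the random function $X_k$ has the law of $\hat W_k$.

\begin{lemma}\label{linear} For all $k$ and $x\in\R$,
\begin{equation}\label{sandwich}
|X_k(x)-X_k^\circ(x)|\le2S_k^*,\qquad\textrm{and hence}\qquad|X_k(x)|\le|x|+2S^*_k .
\end{equation}
Suppose that the array is tight, and let $\pi(t,M)=\limsup_n\p(S^*_{\fl{\gamma_nt}}>M)$ for $t,M>0$. Then
\begin{equation}\label{walk}
\lim_{M\to\infty}\pi(t,M)=0,\qquad\lim_{t\downarrow0}\pi(t,M)=0,\qquad\lim_{M\to\infty}\limsup_{t\downarrow0}\frac{\pi(t,M)}t=0 .
\end{equation}
Moreover the array is equicontinuous, and $\Delta_k(x)=X_k(x)-x-\sum_{j\le k}(\hat f_j(x)-x)$ satisfies, for each $M_0$,
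\begin{equation}\label{euler}
\limsup_n\sup_{|x|\le M_0}\e\big[|\Delta_{\fl{\gamma_nt}}(x)|\wedge1\big]=o(t),\qquad\textrm{as }t\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_j=X_j(x)-S_j$ and $s=S_k^*$. Then $y_j=y_{j-1}-D_{f_j}(y_{j-1}+S_{j-1})$. Since $D_{f_j}$ is non-decreasing, for $j\le k$,
\[
y_j+s\ge\hat f_j^\circ(y_{j-1}+s)\qquad\textrm{and}\qquad y_j-s\le\hat f_j^\circ(y_{j-1}-s).
\]
By induction $y_k-s\le X_k^\circ(x)\le y_k+s$, which gives (\ref{sandwich}). Truncating the steps of $S$ at $L\ge1$ and using Doob's inequality, we get
\[
\pi(t,M)\le t\limsup_n\gamma_n\p(|a|>L)+C(L)(t+t^2)M^{-2},
\]
and (\ref{walk}) follows.

Now let $|x|\le M$. By (\ref{sandwich}) and Lemma \ref{harnack}(i), $|X_j(x)-x|\le2S_j^*+MC_M\sum_{l\le j}r(f_l)$. This proves equicontinuity, and also that
\[
\delta_M(t):=\limsup_n\max_{j\le\gamma_nt}\sup_{|x|\le M}\e\big[|X_j(x)-x|;S_j^*\le M\big]\longrightarrow0,\qquad\textrm{as }t\downarrow0.
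\]
Finally $\Delta_k(x)=\sum_{j\le k}\big(D_{f_j}(x)-D_{f_j}(X_{j-1}(x))\big)$, and $f_j$ is independent of $(X_{j-1},S_{j-1}^*)$. For $M\ge M_0$, the left-hand side of (\ref{euler}) is therefore at most
\[
\pi(t,M)+t\,C_{3M}\,\delta_M(t)\sup_n\gamma_n\e[r].
\]
We divide by $t$, let $t\downarrow0$ and then $M\to\infty$.
\end{proof}

\begin{proposition}\label{conv}
\begin{itemize}
\item[i)] If an array satisfies {\rm(C)}, there is an environment $V$ with the same triplet such that $V_t^n\to V_t$ in law, for all $t$.
\item[ii)] Let $V$ and $V'$ have triplets with symbols $\Theta$ and $\Theta'$, and fix $m\ge1$. Then $\Theta_x=\Theta'_x$ for all $x\in\R^m$ if and only if $\hat V_t(x)$ and $\hat V'_t(x)$ have the same law for all $t$ and $x\in\R^m$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (C). By Lemma \ref{linear}, any subsequence has a further one along which $V_t^n$ converges in law for all rational $t$. If $W'_j=f_{k+1}\circ\dots\circ f_{k+j}$, then $|\hat W_{k+j}(x)-\hat W_k(x)|\le|\hat W'_j(x)-x|$. By equicontinuity, $W_{k_n}$ thus converges in law whenever $k_n/\gamma_n\to t$, to a limit depending only on $t$. These limits are carried by $\B$, form a convolution semigroup and tend to $\delta_\id$ at $0$. So they define an environment $V$.

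Let $\mathcal G$ be the set of functions $g:\R^m\to[-1,1]$ which are $1$-Lipschitz for the maximum norm. The operators $T_tg(x)=\e[g(\hat V_t(x))]$ form a semigroup which preserves $\mathcal G$. The sums $\sum_{j\le\gamma_nt}(\hat f_j(x)-x)$ converge in law to a vector $\xi^x_t$ with exponent $t\Theta_x$. Hence (\ref{euler}) gives, for each $M$,
\begin{equation}\label{onestep}
\sup_{g\in\mathcal G}\sup_{|x|\le M}\big|T_tg(x)-\e[g(x+\xi_t^x)]\big|=o(t).
\end{equation}
In particular (\ref{LK}) holds. Since (ii) identifies the subsequential limits, it only remains to prove (ii).

The ``if'' part follows from (\ref{LK}). For the converse, note that an environment with a triplet is the limit of its own array $(\textrm{law of }V_{1/n},n)$, which satisfies (C) by Lemma \ref{chars}(iii). So (\ref{onestep}) holds for both semigroups $T$ and $T'$, with the same $\xi^x_t$. Fix $g\in\mathcal G$ and an integer $l$, and put $s=t/l$. Let $(Y_k)$ be the Markov chain with kernel $T'_s$ started at $x$, and $\tau$ its exit time from $[-M,M]^m$. With $g_k=T_{t-ks}g\in\mathcal G$, we have
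\[
\e[g_{l\wedge\tau}(Y_{l\wedge\tau})]-T_tg(x)=\sum_{k<l}\e\big[(T'_s-T_s)g_{k+1}(Y_k);k<\tau\big]=l\,o(t/l).
\]
The first term on the left differs from $T'_tg(x)$ by at most $2\p(\tau\le l)$. By (\ref{sandwich}), applied to the array of $V'$, we have $\p(\tau\le l)\le\pi(t,(M-|x|)/2)$. Letting $l\to\infty$ and then $M\to\infty$, we get $T_tg=T'_tg$.
\end{proof}

The last two lemmas of this subsection lead from properties of the compositions back to tightness.

\begin{lemma}\label{cata}
A bounded array has a subsequence for which there are $M_n\to\infty$ and $\kappa_\pm\in[0,\infty)$ such that $\gamma_n\p(\pm a>M_n)\to\kappa_\pm$, and such that the array formed by $P'_n=P_n(\,\cdot\mid|a|\le M_n)$ is tight. The subsequence itself is tight if $\kappa_+=\kappa_-=0$. Along it, for every $y>0$,
\begin{equation}\label{kappa}
\kappa_+\le\liminf_{t\downarrow0}\frac1t\inf_{\lambda>0}\liminf_n\p(V_t^n(\lambda)\ge y),\qquad
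\kappa_-\le\liminf_{t\downarrow0}\frac1t\inf_{\lambda>0}\liminf_n\p(V_t^n(\lambda)\le y).
\end{equation}
\end{lemma}

\begin{proof}
Take a subsequence along which the measures $\gamma_n\p(a\in\cdot\,,|a|\ge1)$ converge weakly on $[-\infty,\infty]$. Let $\kappa_\pm$ be the masses of the limit at $\pm\infty$, and let $M_n\to\infty$ slowly enough. This gives the first two assertions.

With probability tending to $t\kappa_+e^{-(\kappa_++\kappa_-)t}$, exactly one index $k\le\gamma_nt$ has $|a(f_k)|>M_n$, and $a(f_k)$ is positive. Given this event and $k$, we have $V_t^n=W'\circ f_k\circ W''$, where $W'$ and $W''$ are compositions of at most $\gamma_nt$ functions with law $P'_n$. By Lemma \ref{linear}, $f_k(W''(\lambda))\ge e^{M_n}(1\wedge W''(\lambda))$ tends to infinity in probability, uniformly in $k$. The conditional probability of $\{V^n_t(\lambda)\ge y\}$ is thus at least $\p(W'(2y)\ge y)-o(1)$. The last probability does not depend on $\lambda$, and by equicontinuity it is close to $1$ for $t$ small and $n$ large. The bound on $\kappa_-$ is proved in the same way.
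\end{proof}

\begin{lemma}\label{equi}
\begin{itemize}
\item[i)] An equicontinuous array is bounded.
\item[ii)] If $V^n_t(\lambda)\to V_t(\lambda)$ in law for all $t$ and $\lambda$, where $V$ is an environment, then the array is equicontinuous.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $f_1\to\id$ in probability, $c_n\to0$. Suppose that $\gamma_nc_n\to\infty$ along a subsequence, and let $j_n=\lceil1/c_n\rceil=o(\gamma_n)$. The array $(P_n,j_n)$ is bounded, and $W_{\fl{j_nt}}\to\id$ for all $t$. So the right-hand sides of (\ref{kappa}) vanish for this array, and one of its subsequences satisfies (C). By Proposition \ref{conv}(i) the triplet is $(0,0,0)$. Then (C2) and (C3) give $j_nc_n\to0$, a contradiction.

(ii) Let $e_n(k)=\e[|\hat W_k(x)-x|\wedge1]$ and $e(t)=\e[|\hat V_t(x)-x|\wedge1]$. For $f,g\in\C$ we have $|\hat f(x)-x|\le|\hat f(\hat g(x))-x|+|\hat g(x)-x|$, so $e_n(j)\le e_n(j+k)+e_n(k)$. Averaging over $k<\gamma_nt$, we obtain
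\[
\limsup_n\max_{j\le\gamma_nt}e_n(j)\le\frac2t\int_0^{2t}e(s)\,\ud s,
\]
which tends to $0$ with $t$.
\end{proof}

\subsection{The classification}

Let $K$ be a real L\'evy process and $\psi$ a branching mechanism. Following \cite{PP1,PP2,HLX}, consider the backward equation
\begin{equation}\label{backward}
\hat V^K_{s,t}(x)=x+K_t-K_s-\int_s^t\varphi\big(\hat V^K_{u,t}(x)\big)\ud u,\qquad0\le s\le t.
\end{equation}
In the notation of \cite{PP1}, $V^K_{s,t}(\lambda)=e^{-K_s}v_t(s,\lambda e^{K_t},K)$. Since $\varphi$ is non-decreasing, solutions are bounded by $|x|+2\sup_{u\le t}|K_u|+t|\varphi(0)|$, and since it is locally Lipschitz there is exactly one. If $K$ is replaced by a step function, $V^K_{s,t}$ is a composition of linear functions and functions $u_r$. By Gronwall's lemma, $V^K_{s,t}\in\B$ in general, and so $V^K$ is an environment. For $K=\sigma B$, with $B$ a standard Brownian motion, its CBRE is the {\it CB-process in a Brownian random environment} of \cite{PP1}, all drifts being included in $\psi$.

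\begin{theorem}\label{class}
\begin{itemize}
\item[i)] For each triplet there is an environment with this triplet, unique in law. It is proper if and only if $\Pi$ gives no mass to the constant functions.
\item[ii)] Every proper environment has a unique triplet.
\item[iii)] If $V$ is an environment such that $(s,t)\mapsto V_{s,t}(\lambda)$ is a.s.\ continuous for each $\lambda$, then $V$ has a triplet with $\Pi=0$. The environment with triplet $(\psi,\sigma,0)$ is $V^{\sigma B}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Uniqueness is given by Proposition \ref{conv}(ii). For existence, write $\delta[u]$ for the Dirac mass at the function $\lambda\mapsto e^u\lambda$, let $b_n=\int_{\{\rho>1/n\}}\chi(a)\ud\Pi$, and set
\[
\Pi_n=\Ind{\rho>1/n}\Pi+n\,\delta_{u_{1/n}}+\frac{\sigma^2n^2}2\big(\delta[1/n]+\delta[-1/n]\big)+k_n\,\delta[-b_n/k_n].
\]
Here $u_t\in\B$ is the Laplace exponent of the CB-process with mechanism $\psi$, and $k_n\ge n(1+b_n^2)$ is chosen so that the total mass $\gamma_n$ of $\Pi_n$ is an integer. Since $n(\hat u_{1/n}(x)-x)\to-\varphi(x)$, the array $(\Pi_n/\gamma_n,\gamma_n)$ satisfies $\Theta^n_x\to\Theta_x$. Lemma \ref{chars}(iii) and Proposition \ref{conv}(i) provide the environment.

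Let $\mathcal I\subset\{r=1\}$ be the closed set of constant functions. A composition in $\B$ belongs to $\mathcal I$ if and only if one of its factors does. Hence $\p(V_t\notin\mathcal I)=e^{-\kappa t}$ for some $\kappa\ge0$. The array just constructed has $\p(V^n_1\in\mathcal I)\ge1-e^{-\Pi(\mathcal I)}$ for $n\ge2$, so $\kappa\ge\Pi(\mathcal I)$. Conversely, (C1) for the array of $V$ gives $\Pi(\mathcal I)\ge\lim_nn\p(V_{1/n}\in\mathcal I)=\kappa$.

(ii) The array $(\textrm{law of }V_{1/n},n)$ is bounded, by Lemma \ref{equi}. We apply Lemma \ref{cata}. It is enough to show that $\kappa:=\kappa_++\kappa_-=0$, for then a subsequence satisfies (C) and Proposition \ref{conv}(i) applies.

Let $\Gamma=\{(f,y):f(y)\le1/\epsilon,\ f(2y)-f(y)\ge\epsilon\}$ and $G=\{(V_2,1)\in\Gamma\}$. Since $V$ is proper, $\p(G)\to1$ as $\epsilon\downarrow0$. Let $H_n$ be the set of $f\in\B$ such that $(f,y)\in\Gamma$ for some $y$ with $|\log y|\ge M_n/2$. A given $f$ belongs to finitely many $H_n$ only, because $f(2y)-f(y)\to0$ as $y\to0$, and also as $y\to\infty$ if $f$ is bounded.

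For $u\in[0,1]$ and $0\le k<n$, let $t_k=u+k/n$ and $E_k=\{|a(V_{t_k,t_{k+1}})|>M_n\}$. Put $y=V_{t_k,2}(1)$. Since $V_{t_k,2}(2)\le2y$, we have $(V_{t_k},y)\in\Gamma$ on $G$. On $E_k$, either $|a(V_{t_{k+1},2})|>M_n/2$ or $|\log y|\ge M_n/2$. By independence,
\[
\p(G\cap E_k)\le\p(E_0)\Big(\p(V_{t_k}\in H_n)+\p\big(|a(V_{2-t_{k+1}})|>M_n/2\big)\Big).
\]
We sum over $k$ and integrate over $u$, and obtain
\[
1-(1-\p(E_0))^n-\p(G^c)\le n\p(E_0)\int_0^2\Big(\p(V_t\in H_n)+\p\big(|a(V_t)|>M_n/2\big)\Big)\ud t .
\]
Now $n\p(E_0)\to\kappa$, and the integral tends to $0$ by dominated convergence. Thus $1-e^{-\kappa}\le\p(G^c)$ for every $\epsilon$, and $\kappa=0$.

(iii) By uniform continuity, $\max_{k<n}\rho(V_{k/n,(k+1)/n})\to0$ a.s. Hence $n\p(\rho(V_{1/n})>\epsilon)\to0$ for every $\epsilon>0$. The array of $V$, which is bounded, is therefore tight, and a subsequence satisfies (C) with $\Pi=0$.

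Finally we compute the triplet of $V^K$, for any L\'evy process $K$. As in (\ref{walk}), we have $\lim_M\limsup_{t\downarrow0}t^{-1}\p(\sup_{u\le t}|K_u|>M)=0$. On the event $\{\sup_{u\le t}|K_u|\le M\}$, the variable $t^{-1}\int_0^t\varphi(\hat V^K_{u,t}(x_j))\ud u$ is bounded for $t\le1$, and it tends a.s.\ to $\varphi(x_j)$ as $t\downarrow0$. Therefore
\begin{equation}\label{levysymbol}
\e\big[e^{i\theta\cdot(\hat V^K_t(x)-x)}\big]=\e\big[e^{i\bar\theta K_t}\big]-it\sum_j\theta_j\varphi(x_j)+o(t).
\end{equation}
For $K=\sigma B$, this is (\ref{LK}) with the triplet $(\psi,\sigma,0)$.
\end{proof}

{\bf Example 1. (L\'evy environments):} By (\ref{levysymbol}), the environments $V^K$ are exactly those for which $\Pi$ is carried by linear functions. The L\'evy measure of $K$ is then the image of $\Pi$ under $a$.\\

{\bf Example 2. (Bottlenecks):} The function $f(\lambda)=v(1-e^{-\lambda/v})$ describes an event in which a population of size $z$ is reduced to a Poisson number of individuals with mean $vz$, each of which founds a family of size $1/v$. Here $\rho(f)$ is of order $1\wedge v^{-1}$. Such events may therefore occur with any intensity $\nu(\ud v)$ satisfying $\int(1\wedge v^{-1})\nu(\ud v)<\infty$, together with any $\psi$ and $\sigma$.

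\section{Explosion and extinction}

Let $Z$ be a CBRE with triplet $(\psi,\sigma,\Pi)$. For integers $0\le j\le k$, put $\lambda_k^\pm=\exp\{\pm2^k\}$ and
\[
R^\pm_{j,k}=\int\bigg(1-2^{-j}\Big|\log\frac{f(\lambda_k^\pm)}{f(1)}\Big|\bigg)^+\Pi(\ud f)+\Ind{j=k}\,2^{-k}\Big|\frac{\psi(\lambda_k^\pm)}{\lambda^\pm_k}-\psi(1)\Big| .
\]
These numbers are non-decreasing in $j$ and non-increasing in $k$. They are finite by Lemma \ref{harnack}(i), since for $j=k$ the integrand is $2^{-k}|D_f(\pm2^k)|$. We define the minimal energies
\[
\En^\pm=\inf\Big\{\sum_{j\le k}w_jw_kR_{j,k}^\pm\ :\ w\textrm{ is a finitely supported probability on }\{0,1,\dots\}\Big\}.
\]

\begin{theorem}\label{boundary} For all $z,t\in(0,\infty)$,
\begin{itemize}
\item[i)] $\p_z(Z_t=0)>0$ if and only if $\En^+>0$;
\item[ii)] $\p_z(Z_t=\infty)>0$ if and only if $\En^->0$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{annealed}), $\p_z(Z_t=0)>0$ if and only if $\p(\hat V_t(+\infty)<\infty)>0$, and $\p_z(Z_t=\infty)>0$ if and only if $\p(\hat V_t(-\infty)>-\infty)>0$. We prove (i). The proof of (ii) is the same after the change of variables $x\mapsto-x$.

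{\it Step 1: removing the linear part.} Let $\varphi^\circ=\varphi-\varphi(0)$. In the array of $V$, replace each $f$ by $f^\circ$. The new array satisfies (C) with mechanism $\psi(\lambda)-\psi(1)\lambda$, with $\sigma=0$, and with the image of $\Ind{r>0}\Pi$ under $f\mapsto f^\circ$. Let $V^\circ$ be its limit. By (\ref{sandwich}) and (\ref{walk}), $V_t$ and $V_t^\circ$ can be coupled so that $\sup_x|\hat V_t(x)-\hat V^\circ_t(x)|<\infty$ a.s. We may therefore work with $\zeta_t=\hat V^\circ_t$. For $x\ge0$, the variable $\zeta_t(x)$ lies in $[0,x]$ and is stochastically non-increasing in $t$. Define
\[
\A g(x)=\varphi^\circ(x)g'(x)+\int\big(g(x)-g(x-D_f(x))\big)\Pi(\ud f).
\]
For $g$ of class $C^2$, the quantity $g(x)-g(x-D_f(x))-g'(x)e^{-x}\psi_f(e^x)$ is $O(r^2)$. So (C) gives $\gamma_n\e[g(x)-g(x-D_f(x))]\to\A g(x)$. The convergence is locally uniform, because these functions of $x$ are locally Lipschitz uniformly in $n$, by Lemma \ref{harnack}(i). Summing the expected increments of $g(X_k^\circ(x))$ and passing to the limit, we get
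\begin{equation}\label{dynkin}
g(x)-\e[g(\zeta_t(x))]=\int_0^t\e[\A g(\zeta_s(x))]\,\ud s .
\end{equation}
By one-sided mollification and bounded convergence, (\ref{dynkin}) extends to continuous piecewise linear $g$, with $g'$ the left derivative.

Write $R=R^+$, $\En=\En^+$ and $g_j(x)=\min(2^{-j}x,1)$. If $R_{0,0}=0$, then $\psi$ and $\Pi$-almost every $f$ are linear. In that case $\En=0$ and $\zeta_t(x)=x$, so (i) holds. From now on $R_{0,0}>0$, and then $R_{k,k}\ge2^{-k}R_{0,0}>0$. On $[0,\infty)$ we have $\A g_j\ge0$, and the monotonicity of $\varphi^\circ$, $D_f$ and $\hat f^\circ$ gives
\begin{equation}\label{bounds}
R_{j,k+1}\le\A g_j(x)\le R_{j,k}\quad\textrm{and}\quad\A g_{k+1}(x)\ge\frac{R_{k,k}}2,\qquad\textrm{for }j\le k,\ x\in(2^k,2^{k+1}],
\end{equation}
as well as $\A g_k\le R_{k,k}$ on $[0,2^k]$. For a sequence $w$, we write $U_k(w)=\sum_{j\le k}w_jR_{j,k}$.

{\it Step 2: the case $\En>0$.} Define $w$ recursively by $U_k(w)=1$ for all $k$. By induction $w_k\ge0$, since $\sum_{j<k}w_jR_{j,k}\le U_{k-1}(w)=1$. The energy of $(w_0,\dots,w_l)$ equals its mass, so $\sum_kw_k\le1/\En$. Let
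\[
I=\Big\{k\ge0:\ \sum_{j\le k}w_jR_{j,k+1}\le\frac12\Big\}.
\]
Let $k\in I$, and let $k'$ be the preceding element of $I$, or $-1$ if there is none. By the monotonicity of $R$,
\[
1=U_k(w)\le\sum_{j\le k'}w_jR_{j,k'+1}+R_{k,k}\sum_{k'<j\le k}w_j\le\frac12+R_{k,k}\sum_{k'<j\le k}w_j .
\]
Hence $\sum_{k\in I}1/R_{k,k}\le2/\En$. The function
\[
g=\sum_jw_jg_j+\sum_{k\in I}\frac{g_{k+1}}{R_{k,k}}
\]
thus satisfies $0\le g\le3/\En$ on $[0,\infty)$. By (\ref{bounds}), $\A g\ge1/2$ on each interval $(2^k,2^{k+1}]$: use the first sum if $k\notin I$ and the second if $k\in I$. Now (\ref{dynkin}) gives $\p(\zeta_T(x)>1)\le6/(T\En)$ for all $x$ and $T$. So $\zeta_{lt}(\infty)<\infty$ with positive probability when the integer $l$ is large. A composition of functions tending to $\infty$ at $\infty$ has the same property, and therefore $\p(\zeta_t(\infty)<\infty)>0$.

{\it Step 3: the case $\En=0$.} Given $\epsilon>0$, take a finitely supported probability $w'$ with $\sum_kw'_kU_k(w')\le\epsilon$. Delete the points where $U_k(w')>2\epsilon$, which carry mass at most $1/2$, and normalize. The resulting probability $w$ satisfies $U_k(w)\le4\epsilon$ on its support. Since $R_{j,k}$ is non-increasing in $k$, this bound holds for all $k$.

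Let $g=\sum_jw_j(2g_j-1)^+$. The function $\A(2g_j-1)^+$ vanishes on $[0,2^{j-1}]$ and is at most $2\A g_j$ on $[0,\infty)$. By the upper bounds of Step 1, $\A g\le2U_{k-1}(w)+2U_k(w)\le16\epsilon$ on $(2^{k-1},2^k]$ for all $k\ge0$, with $U_{-1}=0$. Since $g(x)=1$ for large $x$, (\ref{dynkin}) yields
\[
(1-g(y))\,\p(\zeta_t(\infty)\le y)\le16\epsilon t,\qquad y>0 .
\]
Finally $w_j\le4\epsilon/R_{j,j}$, so $g(y)\to0$ as $\epsilon\downarrow0$, for fixed $y$. We conclude that $\zeta_t(\infty)=\infty$ a.s.
\end{proof}

\begin{rem}
In a L\'evy environment $R^\pm$ is diagonal, so $1/\En^\pm=\sum_k1/R^\pm_{k,k}$. By Cauchy condensation, Theorem \ref{boundary} then reduces to the tests (\ref{grey}), in agreement with \cite{HLX,CP}. In general, convergence of this series is sufficient for $\En^\pm>0$ but not necessary: if $\psi=0$ and $\Pi=\delta_f$ with $f$ bounded, then $R^+_{k,k}\le1$ and yet extinction occurs. The situation is similar for coalescents with simultaneous multiple collisions, see Schweinsberg \cite{Sc}. The truncation in Step 3 is the usual one in potential theory, and the form of the criterion recalls that of Lyons \cite{Ly} for percolation on trees.
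\end{rem}

{\bf Example 3. (Explosion caused by the environment):} Let $\psi=0$, and let $\Pi$ be the image of $\Ind{0<v<1}v^{-3/2}\ud v$ under $v\mapsto(\lambda\mapsto\lambda+v\sqrt\lambda)$. Each event of the environment leaves the population finite. However, $2^kR^-_{k,k}$ is at least of order $\exp\{2^{k-2}\}$, so $Z$ explodes with positive probability.

\section{Scaling limits}

Let $N_n\to\infty$ and $\gamma_n\to\infty$ be integers. For each $n$, consider a Galton-Watson process whose offspring generating functions $h_{n,1},h_{n,2},\dots$ are i.i.d., with $h_{n,1}(0)<1$ a.s. Let $Z^n_t$ be its size in generation $\fl{\gamma_nt}$, divided by $N_n$. Under $\p_z$ it starts with $\fl{zN_n}$ individuals. Formula (\ref{BN}) associates an array with these processes. If $L_n(\lambda)=-N_n\log(1-\lambda/N_n)$, then for $\lambda<N_n$,
\begin{equation}\label{dual}
\e_z\big[\exp\{-L_n(\lambda)Z_t^n\}\,\big|\,h_{n,1},h_{n,2},\dots\big]=\exp\{-Z^n_0L_n(V_t^n(\lambda))\}.
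\end{equation}
The product (\ref{product}) is $\Xi_n(\lambda)=\prod_{k\le\gamma_n}(f_k(\lambda)/\lambda)$. We write $\mathbb D(E)$ for the Skorokhod space of c\`adl\`ag paths from $[0,\infty)$ to $E$.

\subsection{The criterion for convergence}

\begin{theorem}\label{criterion}
The following statements are equivalent.
\begin{itemize}
\item[i)] For every $\lambda>0$, $\Xi_n(\lambda)$ converges in law to a random variable with values in $(0,\infty)$.
\item[ii)] There is a CBRE $Z$ with a triplet such that $Z^n\to Z$ in law in $\mathbb D([0,\infty])$, whenever the initial states converge in law.
\item[iii)] There is a CBRE $Z$ with a triplet such that $Z^n_t\to Z_t$ in law under $\p_z$, for all $z,t\in(0,\infty)$.
\end{itemize}
In this case the limit of $\log\Xi_n(\lambda)$ has exponent $\Theta_{\log\lambda}$. Furthermore, for a given triplet, the quenched exponents $V_t^n$ converge in law to $V_t$ for all $t$ if and only if {\rm(C)} holds, and every triplet is obtained in this way.
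\end{theorem}

\begin{proof}
Assume (i). Then $\Theta^n_x$ converges to a continuous function for each $x\in\R$, and the array is tight by Lemma \ref{chars}. The triplets of its subsequences all have the same $\Theta_x$, $x\in\R$. Let $V$ have one of these triplets. By Proposition \ref{conv} with $m=1$, we get $V^n_t(\lambda)\to V_t(\lambda)$ in law along the whole sequence. By (\ref{dual}) and (\ref{explip}), the difference $\e_z[g(Z_t^n)]-\e_z[g(Z_t)]$ then tends to $0$, uniformly in $z\in\{0,1/N_n,2/N_n,\dots\}$, for $g(y)=e^{-\lambda y}$. The same follows for all continuous $g$ on $[0,\infty]$. For rescaled Markov chains, such uniform convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence in the Skorokhod space \cite[Theorem 4.2.12]{EK}. This proves (ii). It implies (iii), because a Feller process has no fixed time of discontinuity.

Assume (iii). By (\ref{dual}) and the continuity theorem for Laplace transforms, applied in the variable $z$, we have $V_t^n(\lambda)\to V_t(\lambda)$ in law. The array is bounded by Lemma \ref{equi}. From (\ref{sandwich}) and (\ref{walk}), applied to the array of $V$,
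\[
\lim_{M\to\infty}\limsup_{t\downarrow0}\frac1t\,\p(|\log V_t(1)|\ge M)=0 .
\]
Taking $\lambda=1$ and $y=e^{\pm M}$ in (\ref{kappa}), we find that $\kappa_\pm=0$ along any subsequence given by Lemma \ref{cata}. So every subsequence has a further one which satisfies (C). By Proposition \ref{conv}, its symbol agrees with that of $V$ for $x\in\R$. Hence $\Theta_x^n\to\Theta_x$ for $x\in\R$, which is (i). If $V^n_t\to V_t$ in law as random functions, the same argument applies to every $m$ and gives (C). The converse is Proposition \ref{conv}(i).

Finally, for $f\in\B$ let $\tilde f(\lambda)=f(\lambda)-f(0+)e^{-N\lambda}$. Then $h(s)=\exp\{-\tilde f(N(1-s))/N\}$ is the generating function of a mixed Poisson law, and the corresponding element $f^{(N)}$ of $\B_N$ tends to $f$ as $N\to\infty$. Given a triplet, take the array on $\B$ from the proof of Theorem \ref{class}(i). By dominated convergence, there is $N_n\ge n$ such that
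\[
\gamma_n\e\Big[1\wedge\sup_{|x|\le n}|\hat f^{(N_n)}(x)-\hat f(x)|\Big]\le\frac1n .
\]
Replacing $f$ by $f^{(N_n)}$ does not change the limit of $\Theta^n_x$, and produces Galton-Watson processes which satisfy (C).
\end{proof}

\subsection{The set of all limits}

We now make no assumption on the form of the limit.

\begin{theorem}\label{lamperti}
Assume that under $\p_1$, the variable $Z^n_1$ converges in law to a finite random variable which is not a.s.\ zero.
\begin{itemize}
\item[i)] Every subsequence has a further subsequence along which, under $\p_z$ for all $z\in(0,\infty)$,
\begin{equation}\label{limit}
(Z_t^n,t\ge0)\longrightarrow(Z_t\Ind{t<\mathbf e},t\ge0)\qquad\textrm{in law in }\mathbb D([0,\infty)).
\end{equation}
Here $Z$ is a conservative CBRE with a triplet $(\psi,\sigma,\Pi)$, and $\mathbf e$ is an independent exponential time of rate $\kappa\ge0$, infinite if $\kappa=0$.
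\item[ii)] The whole sequence converges, under $\p_z$ for all $z\in(0,\infty)$, if and only if $\Xi_n(\lambda)$ converges in law in $[0,\infty)$ for every $\lambda>0$.
\item[iii)] If $\gamma_n\p(|f_1(\lambda)-\lambda|>\epsilon)\to0$ for $\lambda=1,2$ and all $\epsilon>0$, then every limit is a CB-process in a Brownian random environment.
\end{itemize}
Conversely, every $\kappa\ge0$ and every triplet with $\En^-=0$ occur in (\ref{limit}).
\end{theorem}

\begin{proof}
The main task is to show that the array is equicontinuous. We write $\gamma=\gamma_n$, and we often use the inequalities $(1\wedge u)f(\lambda)\le f(u\lambda)\le(1\vee u)f(\lambda)$, valid for $f\in\C$. From (\ref{dual}), for $\delta\le1$,
\[
\e\big[1-e^{-W_\gamma(\delta)}\big]\le\e_1\big[1-e^{-2\delta Z_1^n}\big]\qquad\textrm{and}\qquad\e[W_\gamma(1)\wedge1]\ge\e_1\big[1-e^{-Z^n_1}\big].
\]
After discarding finitely many $n$, there is thus $c\in(0,1)$ such that
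\begin{equation}\label{start}
\p(W_\gamma(1)>c)\ge c\qquad\textrm{and}\qquad\lim_{\delta\downarrow0}\sup_n\p(W_\gamma(\delta)>\epsilon)=0\quad\textrm{for all }\epsilon>0 .
\end{equation}

{\it Step 1: a deterministic scale for each generation.} For $0\le k\le\gamma$, choose $s_k\in(0,\infty)$, depending on $n$, with
\[
\p(W_k(1)>s_k)\le c/2\le\p(W_k(1)\ge s_k).
\]
Then $s_0=1$, and by (\ref{start}) the numbers $s_\gamma$ are bounded away from $0$ and $\infty$. Now $W_\gamma$ has the law of $W'\circ W_k$, where $W'$ is an independent copy of $W_{\gamma-k}$. The first part of (\ref{start}) forces $\p(W'(s_k)>c)\ge c/2$. If $W'(s_k)>c$ and $W_k(\delta)>\epsilon s_k$, with $\epsilon\le1$, then $W'(W_k(\delta))>\epsilon c$. Hence
\begin{equation}\label{scale}
\p(W_k(\delta)>\epsilon s_k)\le\frac2c\,\p(W_\gamma(\delta)>\epsilon c),\qquad\epsilon\le1 .
\end{equation}
Taking $\epsilon=1$ and $\delta=1/A$ small, we find $A\ge1$ such that $\p(W_k(1)>As_k)<c^2/8$ for all $n$ and $k\le\gamma$.

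{\it Step 2: the scales are bounded.} Let $i+j\le\gamma$, and write $W_{i+j}$ as the composition of independent copies of $W_j$ and $W_i$. We get
\[
\frac c2\,\p(W_j(s_i)>As_{i+j})\le\p(W_{i+j}(1)>As_{i+j})<\frac{c^2}8
\]
and
\[
\frac c2\le\p(W_{i+j}(1)\ge s_{i+j})\le\p(W_i(1)>As_i)+\p(AW_j(s_i)\ge s_{i+j}).
\]
Thus $\p(W_j(s_i)>As_{i+j})<c/4<\p(W_j(s_i)\ge s_{i+j}/A)$. If also $i'+j\le\gamma$, the events $\{W_j(s_{i'})\ge s_{i'+j}/A\}$ and $\{W_j(s_i)\le As_{i+j}\}$ must intersect. Since $W_j(s_{i'})\le(1\vee(s_{i'}/s_i))W_j(s_i)$, the numbers $\ell_k=\log s_k$ satisfy
\begin{equation}\label{coarse}
\ell_{i'+j}-\ell_{i+j}\le(\ell_{i'}-\ell_i)^++C,\qquad C=2\log A .
\end{equation}
Let $\ell$ attain its maximum at $p$ and its minimum at $q$. As $-\ell$ also satisfies (\ref{coarse}), we may assume that $p\le q$. We apply (\ref{coarse}) with $(i',i,j)$ equal to $(q,q-p,\gamma-q)$, then to $(0,\gamma-p,p)$, then to $(\gamma-q,0,q)$. Using $\ell_0=0$, we obtain successively
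\[
\ell_{\gamma-p}\ge\ell_\gamma-C,\qquad\ell_p\le2|\ell_\gamma|+2C,\qquad\ell_q\ge\ell_\gamma-\ell_p-C .
\]
So all the $s_k$ lie in an interval $[s_*,s^*]\subset(0,\infty)$ which does not depend on $n$. Together with (\ref{scale}), this gives
\begin{equation}\label{uniform}
\min_{k\le\gamma}\p(W_k(1)\ge s_*)\ge\frac c2,\qquad\omega(\delta,\epsilon):=\sup_n\max_{k\le\gamma}\p(W_k(\delta)>\epsilon)\underset{\delta\downarrow0}{\longrightarrow}0 .
\end{equation}

{\it Step 3: equicontinuity.} We add the zero function to $\C$ and agree that $f(0)=0$. Composition is then continuous at every pair $(f,g)$ with $f(0+)=0$. Let $\mathcal K$ be the set of laws $\nu$ on $\B\cup\{0\}$ such that $\nu(f(1)\ge s_*)\ge c/2$ and $\nu(f(\delta)>\epsilon)\le\omega(\delta,\epsilon)$ for all $\delta,\epsilon>0$. This set is convex and weakly compact, and its elements are carried by $\{f(0+)=0\}$. By (\ref{uniform}) and Lemma \ref{harnack}(iii), any sequence $W_{k_n}$ with $k_n\le\gamma_n$ is tight in $\C\cup\{0\}$, with limit laws in $\mathcal K$.

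Let $j_n=o(\gamma_n)$, and let $\mu$ be a limit law of $W_{j_n}$. For each $l$, the convolution power $\mu^{*l}$ is a limit law of $W_{lj_n}$, so it belongs to $\mathcal K$. A limit point $\nu\in\mathcal K$ of the Ces\`aro means of these powers satisfies $\mu*\nu=\nu$. In other words, if $F$ and $W$ are independent with laws $\mu$ and $\nu$, then $F\circ W$ has the law of $W$.

Since $\p(W\ne0)>0$, this forces $F\ne0$ a.s., and we may condition on $W\ne0$. Then $W(1)<W(2)$, because $W(0+)=0$ and so $W$ is not constant. The two sides of the inequality
\[
\frac{F(W(2))}{F(W(1))}\le\frac{W(2)}{W(1)}
\]
have the same law, so they are a.s.\ equal. Hence $F(\lambda)/\lambda$ is constant on an interval, and $F$ is linear. It follows that $a(F)+a(W)$ has the law of $a(W)$. The characteristic function of $a(F)$ is then equal to $1$ near the origin, so $F=\id$ a.s. This shows that the array is equicontinuous.

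{\it Step 4: identification of the limits.} By Lemma \ref{equi}(i), the array is bounded. We pass to a subsequence as in Lemma \ref{cata}, along which the tight array $(P'_n,\gamma_n)$ satisfies (C), with limit $V$. From (\ref{kappa}) and (\ref{uniform}) we get $\kappa_+=0$, and we put $\kappa=\kappa_-$. Call generation $k$ {\it exceptional} if $|a(f_k)|>M_n$. Restricting (\ref{uniform}) to the event that none of the first $\gamma$ generations is exceptional, we obtain
\[
\p(V_t(\delta)>\epsilon)\le e^{\kappa}\omega(\delta,\epsilon),\qquad t\le1 .
\]
So $V_t(0+)=0$ a.s.\ for $t\le1$, and by composition for all $t$. The CBRE $Z$ is therefore conservative. Since $\infty$ is absorbing and $Z$ is quasi-left-continuous, its paths lie in $\mathbb D([0,\infty))$.

Let $\tau_n$ be the first exceptional generation, so that $\tau_n/\gamma_n\to\mathbf e$ in law. Before generation $\tau_n$, the process $Z^n$ coincides with a process driven by $P'_n$ and independent of $\tau_n$. The latter converges to $Z$ by Theorem \ref{criterion}. With probability tending to $1$, each exceptional generation $k$ in a bounded time interval has $f_k(1)\le e^{-M_n}$. By (\ref{dual}) for one generation, it reduces a tight rescaled population to one which tends to $0$ in probability. From such initial states, the process driven by $P'_n$ tends to $0$ locally uniformly in probability, again by Theorem \ref{criterion}. The number of exceptional generations in a bounded time interval is tight, so $Z^n$ stays close to $0$ from time $\tau_n/\gamma_n$ on, locally uniformly. Since $Z$ is a.s.\ continuous at $\mathbf e$, this proves (i).

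Along the same subsequence, $\Xi_n(\lambda)$ converges in law to $\Ind{\mathbf e>1}e^{\xi}$, where $\xi$ is independent of $\mathbf e$ and has exponent $\Theta_{\log\lambda}$. These limit laws determine, and are determined by, the pair $(\kappa,(\Theta_x)_{x\in\R})$. On the other hand, the limit in (\ref{limit}) is a Markov process whose transition laws have Laplace transforms
\[
1-e^{-\kappa t}+e^{-\kappa t}\,\e\big[e^{-zV_t(\lambda)}\big].
\]
As functions of $z$, these determine $\kappa$ and the law of each $V_t(\lambda)$. By Proposition \ref{conv}(ii), they too determine, and are determined by, the same pair. This proves (ii).

Under the hypothesis of (iii), $\gamma_n\p(\rho(f)>\epsilon)\to0$ for all $\epsilon>0$. So $\kappa=0$ and $\Pi=0$, and Theorem \ref{class}(iii) applies.

For the converse, a triplet with $\En^-=0$ defines a conservative CBRE, by Theorem \ref{boundary}. Take the Galton-Watson processes given by Theorem \ref{criterion}. Independently in each generation, with probability $\kappa/\gamma_n$, replace the offspring law by the Bernoulli law with mean $1/n$. The argument of Step 4 then gives (\ref{limit}).
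\end{proof}

\begin{rem}
The combination of explosion with total catastrophes lies outside Theorems \ref{criterion} and \ref{lamperti}. It leads to an indeterminate form $\infty\times0$, as Bansaye and Simatos \cite{BS} observed in varying environments. Also, we do not claim that the limit of $Z^n_1$ determines the limit process in Theorem \ref{lamperti}; part (ii) gives the exact condition for convergence of the whole sequence.
\end{rem}

\end{document}
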